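\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\pa{\partial}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbN{\mathbb N}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\WF{\mathrm{WF}}
\newcommand\Int{\operatorname{int}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Id{\operatorname{Id}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Existence and Regularity\\
for Generalized Kimura Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

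\begin{document}
\maketitle

\section*{Preface}
Epstein and Mazzeo showed that the heat equation of a generalized Kimura
diffusion, on a compact manifold with corners, is uniquely solvable with optimal
regularity in a scale of anisotropic H\"older spaces. Their proof takes up most
of a monograph. This paper gives a short, self-contained proof under the same
hypotheses. It covers corners of any codimension, drifts that may be tangent to
the boundary, and all orders of differentiability, and it gives the same linear
growth in time. The three other main results of the monograph, on the Cauchy
problem, the spectrum and the nullspace, are proved as well. Only one estimate
for a degenerate heat kernel is needed.

\section{Introduction}
When the population size in a Wright--Fisher model tends to infinity, the
frequencies of $N+1$ genetic types converge to a diffusion on the $N$-simplex.
Its generator is
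\begin{equation}
\sum_{i,j=1}^N x_i(\delta_{ij}-x_j)\pa_{x_i}\pa_{x_j}+\sum_{i=1}^N b_i(x)\pa_{x_i},
\end{equation}
where the drift accounts for mutation, migration and selection. Classical
Schauder theory does not apply, because ellipticity fails along every face and
the faces meet in corners.

The one-dimensional theory goes back to Feller~\cite{Feller}. Daskalopoulos and
Hamilton~\cite{DH} proved Schauder estimates for this type of degeneracy along a
smooth boundary, with transverse drift. Bass and Perkins~\cite{BP} worked on an
orthant in weighted H\"older spaces, and Cerrai and Cl\'ement~\cite{CC} on a
cube. The general theorem is due to Epstein and Mazzeo~\cite{EM}.
Pop~\cite{Pop} later obtained local estimates, and allowed H\"older
coefficients, by a more direct localization argument. Her argument takes the
Schauder estimates of~\cite{EM} for the model operators as its input. We know of
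no earlier proof of the full theorem that avoids the long kernel analysis behind
those estimates.

\subsection{Generalized Kimura Diffusions}
Let $P$ be a compact manifold with corners, of dimension $N$. Each $p\in P$ is
the origin of a chart with values in $S=[0,\infty)^n\times\bbR^m$, where $n+m=N$
and $n$ is the codimension of $p$. An operator $L$ is a \emph{generalized Kimura
diffusion} if these charts can be chosen so that
\begin{multline}\label{form}
L=\sum_i\big[a_{ii}x_i\pa_{x_i}^2+b_i\pa_{x_i}\big]
+\sum_{l,l'}c_{ll'}\pa_{y_l}\pa_{y_{l'}}\\
+\sum_{i\ne j}a_{ij}x_ix_j\pa_{x_i}\pa_{x_j}
+\sum_{i,l}e_{il}x_i\pa_{x_i}\pa_{y_l}+\sum_l d_l\pa_{y_l}.
\end{multline}
Here the coefficients are smooth and real, $a_{ii}>0$, the matrix $(c_{ll'})$ is
positive definite, and $b_i\ge0$ where $x_i=0$.

We recall the function spaces of~\cite{EM}. They are defined on $P$ by a finite
partition of unity, so it is enough to consider functions with compact support
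in a chart. For $0<\gamma<1$, the space $\cC^{0,\gamma}_{\WF}$ consists of the
bounded functions that are $\gamma$-H\"older for the distance
\[
\sum_i\big|\sqrt{x_i}-\sqrt{x_i'}\big|+\sum_l|y_l-y_l'|.
\]
A function $u\in\cC^1(S)\cap\cC^2(\Int S)$ lies in $\cC^{0,2+\gamma}_{\WF}$ if
$Du$ extends to an element of $\cC^{0,\gamma}_{\WF}$ for each $D$ in the list
\begin{equation}\label{list}
1,\quad \pa_{x_i},\quad \pa_{y_l},\quad \sqrt{x_ix_j}\,\pa_{x_i}\pa_{x_j},\quad
\sqrt{x_i}\,\pa_{x_i}\pa_{y_l},\quad \pa_{y_l}\pa_{y_{l'}},
\end{equation}
and each weighted derivative vanishes where its weight does. For functions on
$P\times I$, with $I$ a time interval, one adds $\sqrt{|t-t'|}$ to the distance
and $\pa_t$ to the list. Finally, $u$ lies in $\cC^{k,\gamma}_{\WF}$, or in
$\cC^{k,2+\gamma}_{\WF}$, if $\pa_t^j\pa^\alpha u$ lies in the corresponding
space with $k=0$ whenever $2j+|\alpha|\le k$. Here $\pa^\alpha$ is an ordinary
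derivative in $(x,y)$. In each case the norm is the sum of the
$\cC^{0,\gamma}_{\WF}$-norms of the derivatives involved.

\begin{remark}
In~\cite{EM} the vanishing condition is imposed by asking that $u$ be a limit of
smooth functions, with uniform convergence of these derivatives. Translating $u$
into the interior and mollifying shows that this is the same condition. Some
norms there list only the H\"older semi-norms of top order. For compactly
supported functions these control the others, by integration in a spatial
variable.
\end{remark}

We also use the larger class $\cD^2_{\WF}(P)$. It consists of those
$u\in\cC^1(P)\cap\cC^2(\Int P)$ for which $x_i\pa_{x_i}^2u$,
$x_ix_j\pa_{x_i}\pa_{x_j}u$, $x_i\pa_{x_i}\pa_{y_l}u$ and
$\pa_{y_l}\pa_{y_{l'}}u$ extend continuously to the boundary, the first three
vanishing where their weights do.

\subsection{Model Problems and Perturbation Theory}
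The models for $L$ are the operators
\begin{equation}\label{model}
L_b=\sum_{i=1}^n\big[x_i\pa_{x_i}^2+b_i\pa_{x_i}\big]+\sum_{l=1}^m\pa_{y_l}^2,
\qquad b\in[0,\infty)^n\text{ constant}.
\end{equation}
Three observations shorten the analysis of $L_b$ and the passage from $L_b$ to
$L$.

First, the substitution $x_i=\xi_i^2$ turns $\cC^{0,2+\gamma}_{\WF}$ into a
space of even functions in the \emph{ordinary} H\"older class
$\cC^{2+\gamma}(\bbR^N)$. All the derivatives in~\eqref{list} are then
controlled by a single Hessian.

Second, in these variables a solution of the model heat equation is entire, and
is bounded in a complex strip of width $\sqrt{|t|}$. We prove this by dominating
the kernel at a complex point and a complex time by the kernel at a real point
and a real time. Cauchy's inequalities then give all the derivative estimates at
once. No asymptotic expansion is used, and $b_i=0$ needs no limiting argument.

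Third, after a dilation, $L$ agrees near any given point with a small
perturbation of a model operator. We invert this perturbation exactly
\emph{before} gluing. The only gluing errors are then commutators of lower
order. Hence we need no normal form, no uniformity in $b$, no doubling of $P$,
and no induction on the codimension. All values of $k$ are treated together.

Several ingredients are borrowed. The model kernel, its expression as a Poisson
mixture of gamma distributions, its moments and its commutation with $\pa_x$ are
known; see~\cite{Feller,BP,EM1,AM1}. We verify what we use. Square-root
coordinates and even reflection are applied to the metric in~\cite{EM}. Other
approaches to complex-time bounds for the kernel are in~\cite{EM,MNS}. Deriving
Schauder estimates by splitting a time integral is the method of
Lunardi~\cite{Lun2}; see also~\cite{ABP}. Gluing with a large parameter goes
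back to Agranovich and Vishik~\cite{AV}, and is used for Kimura operators
in~\cite{EM,AM2}. The step from the resolvent to the inhomogeneous equation
follows the maximal regularity theory of~\cite{Sin,Lun}. The barrier in
Section~\ref{s.null} is in the tradition of Hopf and Bony~\cite{Bony}.

\subsection{Main Results}
Throughout, $L$ is a generalized Kimura diffusion on a compact manifold with
corners $P$, $k\in\bbN_0$, and $0<\gamma<1$. The four theorems below are those
of Epstein and Mazzeo. The first is the central existence and regularity theorem
of~\cite{EM}.

\begin{theorem}\label{t.main}
Let $T>0$, $f\in\cC^{k,2+\gamma}_{\WF}(P)$ and
$g\in\cC^{k,\gamma}_{\WF}(P\times[0,T])$. The problem
\begin{equation}\label{ivp}
(\pa_t-L)w=g,\qquad w(\cdot,0)=f
\end{equation}
has exactly one solution $w\in\cC^{k,2+\gamma}_{\WF}(P\times[0,T])$. With $C$
independent of $f$, $g$ and $T$,
\begin{equation}\label{mainest}
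\|w\|_{\cC^{k,2+\gamma}_{\WF}(P\times[0,T])}\le C(1+T)
\Big[\|g\|_{\cC^{k,\gamma}_{\WF}(P\times[0,T])}
+\|f\|_{\cC^{k,2+\gamma}_{\WF}(P)}\Big].
\end{equation}
\end{theorem}

\begin{theorem}\label{t.cauchy}
For $f\in\cC^{k,\gamma}_{\WF}(P)$, the problem $\pa_tv=Lv$, $v(\cdot,0)=f$ has
exactly one solution in
$\cC^{k,\gamma}_{\WF}(P\times[0,\infty))\cap\cC^\infty(P\times(0,\infty))$. It
extends holomorphically to $\Re t>0$.
\end{theorem}

For $0<\delta<\pi/2$ and $\rho>0$ we set
$\Lambda_{\delta,\rho}=\{\mu\in\bbC:|\arg\mu|\le\pi-\delta,\ |\mu|\ge\rho\}$.

\begin{theorem}\label{t.res}
The operator $L$ on $\cC^{k,\gamma}_{\WF}(P)$, with domain
$\cC^{k,2+\gamma}_{\WF}(P)$, is closed and has compact resolvent
$R(\mu)=(\mu-L)^{-1}$. Its spectrum is discrete, lies in $\Re\mu\le0$, and does
not depend on $k$ or $\gamma$. Its eigenfunctions are smooth on $P$. For each
$\delta$ there are $\rho$ and $C$ such that $\Lambda_{\delta,\rho}$ misses the
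spectrum and
\begin{equation}\label{resest}
|\mu|\,\|R(\mu)f\|_{\cC^{k,\gamma}_{\WF}}+\|R(\mu)f\|_{\cC^{k,2+\gamma}_{\WF}}
\le C\|f\|_{\cC^{k,\gamma}_{\WF}},\qquad \mu\in\Lambda_{\delta,\rho}.
\end{equation}
\end{theorem}

The last result needs some terminology. A \emph{stratum} is the closure of a
component of the set of points of a given codimension $n\ge0$. It is a
\emph{face} if $n=1$. As in~\cite{EM}, strata are assumed to be embedded
manifolds with corners. The operator $L$ is \emph{tangent} to a face, given
locally by $x_i=0$, if $b_i=0$ everywhere on it, and \emph{transverse} if
$b_i>0$ everywhere on it. It is tangent to a stratum $\Sigma$ if it is tangent
to every face containing $\Sigma$. In that case~\eqref{form} shows that
$(Lu)|_\Sigma=L_\Sigma(u|_\Sigma)$ for $u\in\cD^2_{\WF}(P)$, where $L_\Sigma$ is
a generalized Kimura diffusion on $\Sigma$. Such a stratum is \emph{terminal} if
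$L_\Sigma$ is transverse to every face of $\Sigma$. We write $\overline L$ for
the closure in $\cC^0(P)$ of $L$ with domain $\cC^{0,2+\gamma}_{\WF}(P)$.

\begin{theorem}\label{t.null}
Suppose that $L$ is tangent or transverse to each face of $P$. Then the
nullspace of $L$ in $\cD^2_{\WF}(P)$ has a basis of smooth non-negative
functions $w_\Sigma$, and $\ker\overline L^*$ has a basis of probability
measures $\nu_\Sigma$ supported in $\Sigma$. Both bases are indexed by the
terminal strata $\Sigma$.
\end{theorem}

\subsection{Outline and Notational Conventions}
Sections~\ref{s.max} and~\ref{s.spaces} treat the maximum principle and the
function spaces. Section~\ref{s.model} treats the models, using two
one-dimensional lemmas proved in the Appendix. Theorems~\ref{t.res}
and~\ref{t.cauchy} are proved in Section~\ref{s.res}, and Theorem~\ref{t.main}
in Section~\ref{s.exist}. Section~\ref{s.null}, on which nothing else depends,
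proves Theorem~\ref{t.null}.

No result about degenerate operators is quoted. We use the interpolation
inequality for ordinary H\"older norms, the spectral theory of compact
operators, the contour integral definition of a holomorphic semi-group and, in
Section~\ref{s.null}, the classical strong maximum principle.

Functions may be complex valued. We write $w(t)=w(\cdot,t)$, and
$[\,\cdot\,]_\gamma$ for the Euclidean H\"older semi-norm on $\bbR^N$. Constants
$C$ may depend on the operator, on $k$, on H\"older exponents and on the angles
of sectors. They never depend on the data or on $t$, $T$, $\mu$.

\section{Maximum Principles and Uniqueness}\label{s.max}
The arguments in this section are the usual ones, as in~\cite{EM}.

\begin{lemma}\label{l.max}
If $u$ is real, of class $\cD^2_{\WF}$ near $p$, and has a local maximum at $p$,
then $Lu(p)\le0$.
\end{lemma}
\begin{proof}
In a chart centered at $p$, the weighted terms of~\eqref{form} vanish at $p$.
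The function $u(0,\cdot)$ is $\cC^2$, with $\nabla_yu(p)=0$ and
$\nabla_y^2u(p)\le0$. Finally $b_i(p)\ge0\ge\pa_{x_i}u(p)$.
\end{proof}

\begin{corollary}\label{c.max}
\begin{enumerate}
\item[(a)] If $u\in\cD^2_{\WF}(P)$, then
$\Re\mu\,\|u\|_\infty\le\|(\mu-L)u\|_\infty$.
\item[(b)] Let $w$ be continuous on $P\times[0,T]$, with $w(t)\in\cD^2_{\WF}(P)$
and $\pa_tw=Lw$ for $t>0$. Then $\|w(t)\|_\infty\le\|w(0)\|_\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), multiply $u$ by a constant of modulus one so that $u(p)=\|u\|_\infty$
at some $p$, and apply the lemma to $\Re u$. For (b), the lemma shows that
$\Re(cw)-\epsilon t$, with $|c|=1$ and $\epsilon>0$, cannot attain its maximum
at a positive time.
\end{proof}

Part (b) gives the uniqueness in Theorems~\ref{t.main} and~\ref{t.cauchy}.

\section{Degenerate H\"older Spaces}\label{s.spaces}
The \emph{lift} of a function $u$ on $S$ is
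\[
\tilde u(z)=u(\xi_1^2,\dots,\xi_n^2,y),\qquad z=(\xi,y)\in\bbR^N.
\]
For $0\le s<3$, let $\cC^s(\bbR^N)$ be the usual H\"older space of bounded
functions. For integer $s$ this means that the derivatives of order at most $s$
are bounded and continuous. Let $X^{k,s}(S)$ be the Banach space of
$u\in\cC^k(S)$ for which the lifts of $\pa^\alpha u$, $|\alpha|\le k$, lie in
$\cC^s(\bbR^N)$, with norm
\begin{equation}
\|u\|_{k,s}=\sum_{|\alpha|\le k}\big\|\widetilde{\pa^\alpha u}\big\|_{\cC^s(\bbR^N)}.
\end{equation}
Thus $k$ counts derivatives taken before lifting, and $s$ counts those taken
afterwards. Since $\big||\xi_i|-|\xi_i'|\big|\le|\xi_i-\xi_i'|$, with equality on
the positive orthant, the norms of $X^{k,\gamma}$ and $\cC^{k,\gamma}_{\WF}$ are
equivalent.

\begin{lemma}\label{l.lift}
Let $0\le s<1$ and $u\in X^{0,2+s}(S)$. Then $u\in\cC^1(S)\cap\cC^2(\Int S)$.
For each $D$ in~\eqref{list}, $Du$ extends to an element of $X^{0,s}(S)$, the
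weighted derivatives vanish where their weights do, and
\[
\sum_D\|Du\|_{0,s}\le C\|u\|_{0,2+s}.
\]
For functions supported in a fixed compact set, the converse and the reverse
inequality also hold.
\end{lemma}
\begin{proof}
Off the hyperplanes $\{\xi_i=0\}$ we have
\begin{equation}\label{chain}
\pa_{\xi_i}\tilde u=2\xi_i\widetilde{u_{x_i}},\qquad
\pa_{\xi_i}\pa_{\xi_j}\tilde u
=4\xi_i\xi_j\widetilde{u_{x_ix_j}}+2\delta_{ij}\widetilde{u_{x_i}},\qquad
\pa_{\xi_i}\pa_{y_l}\tilde u=2\xi_i\widetilde{u_{x_iy_l}}.
\end{equation}
Suppose that $\tilde u\in\cC^{2+s}$. As $\pa_{\xi_i}\tilde u$ is odd in $\xi_i$,
\begin{equation}\label{average}
2\widetilde{u_{x_i}}(z)=\int_0^1(\pa_{\xi_i}^2\tilde u)
(\xi_1,\dots,\tau\xi_i,\dots,\xi_n,y)\,d\tau .
\end{equation}
This extends $u_{x_i}$ to $S$ and bounds it in $X^{0,s}$. The weighted
derivatives are then bounded by~\eqref{chain}, read on the positive orthant. On
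$\{\xi_i=0\}$ the mixed derivatives involving $\xi_i$ vanish by oddness, and
$\pa_{\xi_i}^2\tilde u=2\widetilde{u_{x_i}}$ by~\eqref{average}. This is the
asserted vanishing.

Conversely, if $u$ has these properties and compact support, the right sides
of~\eqref{chain} are $\cC^s$ on each closed orthant. The vanishing conditions
make them continuous across the hyperplanes. Hence
$\tilde u\in\cC^{2+s}(\bbR^N)$, with the reverse inequality.
\end{proof}

Multiplication by a function in $\cC_c^\infty(S)$ is bounded on $X^{k,s}(S)$,
and these spaces are locally invariant under changes of chart. Indeed, near a
given point, a new boundary coordinate that vanishes there has the form
$x_i'=x_jh$ with $h$ smooth and positive. It lifts to the smooth function
$\xi_i'=\xi_j\tilde h^{1/2}$. The remaining $\sqrt{x_i'}$, and the $y_l'$, also
have smooth lifts. This proves the invariance for $k=0$, and the chain rule
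gives it for all $k$.

We can therefore define $X^{k,s}(P)$ by a finite partition of unity.
Lemma~\ref{l.lift} gives, with equivalent norms,
\begin{equation}
X^{k,\gamma}(P)=\cC^{k,\gamma}_{\WF}(P),\qquad
X^{k,2+\gamma}(P)=\cC^{k,2+\gamma}_{\WF}(P).
\end{equation}
It also gives $X^{0,2}(P)\subset\cD^2_{\WF}(P)$ and the bounded inclusions
\begin{equation}\label{incl}
X^{k+2,s}(P)\subset X^{k,2+s}(P)\subset X^{k+1,s}(P),\qquad 0\le s<1.
\end{equation}
By the Arzel\`a--Ascoli theorem, $X^{k,s'}(P)\subset X^{k,s}(P)$ is compact if
$s<s'$. The classical convexity inequality for H\"older norms
\cite[Theorem A.5]{Hor}, applied to the lifts, states that on $S$ or on $P$
\begin{equation}\label{interp}
\|u\|_{k,\gamma+2\theta}\le C\|u\|_{k,\gamma}^{1-\theta}\|u\|_{k,2+\gamma}^{\theta},
\qquad 0\le\theta\le1.
\end{equation}

\begin{lemma}\label{l.map}
Let $0\le s<1$.
\begin{enumerate}
\item[(a)] The operator $L_b$ is bounded from $X^{k,2+s}(S)$ to $X^{k,s}(S)$. So
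is any operator of the form~\eqref{form} with coefficients in $\cC_c^\infty(S)$,
of arbitrary sign. Its norm tends to zero if the coefficients tend to zero in
$\cC^\infty$ with support in a fixed compact set.
\item[(b)] The operator $L:X^{k,2+s}(P)\to X^{k,s}(P)$ is bounded. For
$\chi\in\cC^\infty(P)$, so is the commutator $[L,\chi]:X^{k,1+s}(P)\to X^{k,s}(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha_i$ is the order of $\pa^\alpha$ in $x_i$, then
\[
\pa^\alpha x_i\pa_{x_i}^2=(x_i\pa_{x_i}^2+\alpha_i\pa_{x_i})\pa^\alpha,\qquad
\pa^\alpha x_i\pa_{x_i}=(x_i\pa_{x_i}+\alpha_i)\pa^\alpha.
\]
The first identity and Lemma~\ref{l.lift} handle $L_b$ and the first line
of~\eqref{form}. The fields $x_i\pa_{x_i}$ and $\pa_{y_l}$ lift to
$\frac12\xi_i\pa_{\xi_i}$ and $\pa_{y_l}$. By the second identity, after
multiplication by a cutoff they map $X^{k,1+s'}$ to $X^{k,s'}$ for $0\le s'<2$.
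Each term in the second line of~\eqref{form} is a multiple of a product of at
most two of these fields. The commutator $[L,\chi]$ is a linear combination of
these fields and the identity, with smooth coefficients. The statement about
norms follows from the Leibniz rule.
\end{proof}

To describe the parabolic spaces we set, for $s=0$ or $2$,
\begin{equation}
\tn{w}_{k,s}=\sup_{t\in I}\|w(t)\|_{k,s+\gamma}
+\sup_{t\ne t'}\frac{\|w(t)-w(t')\|_{k,s}}{|t-t'|^{\gamma/2}}.
\end{equation}
H\"older continuity can be tested in space and in time separately. So
Lemma~\ref{l.lift}, used with $s=0$ and $s=\gamma$, gives the equivalences
\begin{equation}\label{parnorm}
\begin{split}
\|g\|_{\cC^{k,\gamma}_{\WF}(P\times I)}&\simeq\sum_{2j\le k}\tn{\pa_t^jg}_{k-2j,0},\\
\|w\|_{\cC^{k,2+\gamma}_{\WF}(P\times I)}&\simeq\sum_{2j\le k}
\Big[\tn{\pa_t^jw}_{k-2j,2}+\tn{\pa_t^{j+1}w}_{k-2j,0}\Big].
\end{split}
\end{equation}
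Lemma~\ref{l.map} and~\eqref{incl} give
\begin{equation}\label{parmap}
\tn{Lw}_{k,0}\le C\tn{w}_{k,2},\qquad \tn{w}_{k,2}\le C\tn{w}_{k+2,0}.
\end{equation}
The constants in~\eqref{parnorm} and~\eqref{parmap} do not depend on $I$.

\section{H\"older Estimates for the Model Problems}\label{s.model}
\subsection{The Solution Operator}
For $\Re t>0$, define measures on $[0,\infty)$ by $G^0_t=\delta_0$ and
\[
G_t^a(dr)=\frac{r^{a-1}e^{-r/t}}{t^a\Gamma(a)}\,dr\qquad(a>0).
\]
For a number $b\ge0$ and $x\in\bbC$, set
\begin{equation}\label{kernel}
K^b_t(x,\cdot)=\sum_{j=0}^\infty p_j\,G_t^{b+j},\qquad
p_j=e^{-x/t}\frac{(x/t)^j}{j!}.
\end{equation}
The measure $G^a_t$ has mass $1$ and total variation $(\cos\arg t)^{-a}$. The
series therefore converges in total variation, locally uniformly in $(t,x)$. Its
sum has mass $1$ and is holomorphic in $(t,x)$. The next two lemmas are proved
in the Appendix.

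\begin{lemma}\label{l.ident}
We have $\pa_tK^b_t=(x\pa_x^2+b\pa_x)K^b_t$. If $f$ and $f'$ are bounded and
continuous, then
\[
\pa_x\int f(r)K^b_t(x,dr)=\int f'(r)K^{b+1}_t(x,dr).
\]
\end{lemma}

\begin{lemma}\label{l.kernel}
Let $b\ge0$ and $0\le\phi<\pi/2$. If $|\arg t|\le\phi$, and $\zeta\in\bbC$
satisfies $|\Im\zeta|\le\sqrt{|t|}$, then
\begin{equation}\label{kerest}
\int\Big(\sqrt{|t|}+\big|\sqrt r-|\Re\zeta|\big|\Big)\,|K^b_t(\zeta^2,dr)|
\le C\sqrt{|t|}.
\end{equation}
\end{lemma}

For the same $t$ and $\zeta$, the Gaussian kernel
$(4\pi t)^{-1/2}e^{-(\zeta-r)^2/4t}$ is bounded in modulus by
$C|t|^{-1/2}e^{-(r-\Re\zeta)^2/(C|t|)}$. It therefore satisfies~\eqref{kerest}
with $|r-\Re\zeta|$ in place of $\big|\sqrt r-|\Re\zeta|\big|$.

Now let $b\in[0,\infty)^n$. For $f$ bounded and continuous on $S$, define
$Q^b_tf(x,y)$ by integrating $f$ against the product of the measures
$K^{b_i}_t(x_i,\cdot)$ and of $m$ Gaussian kernels. This function is holomorphic
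for $\Re t>0$ and $(x,y)\in\bbC^N$. Lemma~\ref{l.ident} gives
\begin{equation}\label{commute}
\pa_tQ^b_tf=L_bQ^b_tf,\qquad \pa^\alpha Q^b_tf=Q_t^{b+\alpha'}\pa^\alpha f.
\end{equation}
In the second identity $f\in X^{|\alpha|,0}(S)$, and $\alpha'$ is the $x$-part
of $\alpha$.

\begin{proposition}\label{p.heat}
Let $f\in X^{0,\gamma}(S)$, and let $F_t$ be the lift of $Q^b_tf$. For
$|\arg t|\le\phi<\pi/2$,
\begin{align}
\|F_t-\tilde f\|_\infty&\le C|t|^{\gamma/2}\|f\|_{0,\gamma},\label{h1}\\
\|\nabla^jF_t\|_\infty&\le C|t|^{(\gamma-j)/2}\|f\|_{0,\gamma}\qquad(j=1,2,3),\label{h2}\\
\|Q^b_tf\|_{0,\gamma}&\le C\|f\|_{0,\gamma}.\label{h3}
\end{align}
\end{proposition}
\begin{proof}
The function $F_t$ is entire. Fix $z\in\bbR^N$, and let $\zeta$ lie in the
polydisc $|\zeta_i-z_i|\le\sqrt{|t|}$, $1\le i\le N$. Then
$F_t(\zeta)=\int\tilde f\,d\nu$, where $\nu$ is the product measure written in
square-root variables. It has mass $1$. Applying~\eqref{kerest} to each factor
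gives
\[
\int\big(1+|z'-z|/\sqrt{|t|}\big)\,|\nu|(dz')\le C.
\]
Since $a^\gamma\le1+a$ for $a\ge0$, it follows that
\[
|F_t(\zeta)|\le C\|f\|_\infty,\qquad
|F_t(\zeta)-\tilde f(z)|\le C|t|^{\gamma/2}[\tilde f]_\gamma .
\]
Taking $\zeta=z$ gives~\eqref{h1}. Cauchy's inequalities for $F_t-\tilde f(z)$
on the polydisc give~\eqref{h2}. For~\eqref{h3}, estimate $F_t(z)-F_t(z')$
by~\eqref{h2} with $j=1$ if $|z-z'|\le\sqrt{|t|}$, and by~\eqref{h1} otherwise.
\end{proof}

\subsection{The Model Resolvent}
The gain of two full derivatives, both here and in Section~\ref{s.exist}, comes
from one integral. For $\beta>\gamma$ and $d>0$, splitting at $\sigma=d^2$ gives
\begin{equation}\label{split}
\int_0^\infty\min\big\{\sigma^{\frac\gamma2-1},\
d^\beta\sigma^{\frac{\gamma-\beta}2-1}\big\}\,d\sigma
=\Big(\frac2\gamma+\frac2{\beta-\gamma}\Big)d^\gamma .
\end{equation}

\begin{proposition}\label{p.model}
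For $\mu\in\Lambda_{\delta,1}$ there is a linear map
$R_b(\mu):X^{k,\gamma}(S)\to X^{k,2+\gamma}(S)$ such that
$(\mu-L_b)R_b(\mu)=\Id$ and
\begin{equation}\label{modest}
|\mu|\,\|R_b(\mu)f\|_{k,\gamma}+\|R_b(\mu)f\|_{k,2+\gamma}\le C\|f\|_{k,\gamma}.
\end{equation}
\end{proposition}
\begin{proof}
Put $\omega=e^{-i(\arg\mu)/2}$. Then $|\arg\omega|\le(\pi-\delta)/2$ and
$\Re(\mu\omega)\ge|\mu|\sin(\delta/2)$. Define
\[
u=R_b(\mu)f=\omega\int_0^\infty e^{-\mu\omega\sigma}Q^b_{\omega\sigma}f\,d\sigma .
\]
By~\eqref{commute}, $\pa^\alpha R_b(\mu)f=R_{b+\alpha'}(\mu)\pa^\alpha f$ for
$|\alpha|\le k$. We may therefore assume that $k=0$ and $\|f\|_{0,\gamma}=1$.

Integrating~\eqref{h3} gives $|\mu|\,\|u\|_{0,\gamma}\le C$.
Integrating~\eqref{h2} with $j=1,2$ gives $u\in X^{0,2}$ and $\|u\|_{0,2}\le C$.
By~\eqref{h2} with $j=2,3$,
\[
|\nabla^2F_{\omega\sigma}(z)-\nabla^2F_{\omega\sigma}(z')|
\le C\min\big\{\sigma^{\frac\gamma2-1},\ |z-z'|\,\sigma^{\frac{\gamma-3}2}\big\}.
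\]
Hence~\eqref{split} with $\beta=1$ gives $[\nabla^2\tilde u]_\gamma\le C$. This
proves~\eqref{modest}. The integral defining $u$ converges in $X^{0,2}$, so
$L_b$ can be applied under the integral sign. By~\eqref{commute} and~\eqref{h1},
\[
(\mu-L_b)u=-\int_0^\infty\pa_\sigma
\big(e^{-\mu\omega\sigma}Q^b_{\omega\sigma}f\big)\,d\sigma=f.\qedhere
\]
\end{proof}

\section{The Resolvent Operator}\label{s.res}
\subsection{Construction of the Resolvent}
\begin{proof}[Proof of Theorem~\ref{t.res}]
Fix $k$, $\gamma$ and $\delta$.

\emph{Step 1: a local inverse.} Take a chart centered at $p\in P$. After scaling
each $x_i$ and making a linear change in $y$, we have $a_{ii}(0)=1$ and
$c_{ll'}(0)=\delta_{ll'}$. Put $b=(b_1(0),\dots,b_n(0))$. Now dilate the chart,
writing $(x,y)=(\epsilon^2x',\epsilon y')$. In the new coordinates $\epsilon^2L$
has the form~\eqref{form}, with coefficients
\[
a_{ii},\quad b_i,\quad c_{ll'},\quad \epsilon^2a_{ij},\quad \epsilon e_{il},\quad
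\epsilon d_l
\]
evaluated at $(\epsilon^2x',\epsilon y')$. As $\epsilon\to0$, these converge to
the coefficients of $L_b$, in $\cC^\infty$ on compact sets.

Fix $\chi(x',y')\in\cC_c^\infty(S)$ equal to $1$ near $0$, and let
$E=\chi(\epsilon^2L-L_b)$. By Lemma~\ref{l.map}(a) and~\eqref{modest}, we can
fix $\epsilon$ so small that $ER_b(\mu)$ has norm at most $\frac12$ on
$X^{k,\gamma}(S)$ for every $\mu\in\Lambda_{\delta,1}$. For
$\mu\in\Lambda_{\delta,\epsilon^{-2}}$, the operator
\[
R_p(\mu)=\epsilon^2R_b(\epsilon^2\mu)\big(\Id-ER_b(\epsilon^2\mu)\big)^{-1}
\]
satisfies~\eqref{modest}, with a new constant, and is a right inverse of
$\mu-\epsilon^{-2}(L_b+E)$. The latter operator equals $\mu-L$ on a neighborhood
$U_p$ of $p$ where $\chi=1$.

\emph{Step 2: gluing.} Cover $P$ by finitely many of the $U_p$. Take a
subordinate partition of unity $\{\varphi_p\}$, and functions
$\chi_p\in\cC_c^\infty(U_p)$ equal to $1$ on $\supp\varphi_p$. The operator
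$\widehat R(\mu)=\sum_p\chi_pR_p(\mu)\varphi_p$ satisfies~\eqref{resest}, and
\[
(\mu-L)\widehat R(\mu)=\Id-B(\mu),\qquad
B(\mu)=\sum_p[L,\chi_p]R_p(\mu)\varphi_p .
\]
By~\eqref{interp} with $\theta=\frac12$, the norm of
$R_p(\mu):X^{k,\gamma}\to X^{k,1+\gamma}$ is at most $C|\mu|^{-1/2}$. By
Lemma~\ref{l.map}(b), so is the norm of $B(\mu)$ on $X^{k,\gamma}(P)$. Thus, for
$\rho$ large and $\mu\in\Lambda_{\delta,\rho}$, the operator
$\widehat R(\mu)(\Id-B(\mu))^{-1}$ is a right inverse of $\mu-L$
satisfying~\eqref{resest}.

\emph{Step 3: the spectrum.} By Corollary~\ref{c.max}(a), the map
$\mu-L:X^{k,2+\gamma}(P)\to X^{k,\gamma}(P)$ is injective when $\Re\mu>0$. It is
therefore bijective for large real $\mu$, and so $L$ is closed. The inclusion
between these two spaces is compact. Hence the resolvent is compact, the
spectrum is a discrete set of eigenvalues, and $\mu-L$ is Fredholm of index zero
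for every $\mu$. In particular the right inverse from Step 2 is an inverse.

Suppose that $u\in X^{k,2+\gamma}$ and $Lu=\lambda u$. By~\eqref{incl},
$u\in X^{k+1,\gamma}$. For large real $\mu$, the equation
$(\mu-L)v=(\mu-\lambda)u$ thus has a solution $v\in X^{k+1,2+\gamma}$, and $v=u$
by injectivity. Repeating this shows that $u\in\cC^\infty(P)$. The spectrum is
therefore independent of $k$ and $\gamma$.
\end{proof}

By injectivity, the resolvents for different $(k,\gamma)$ agree on common data.
Combining~\eqref{resest} with~\eqref{interp} gives
\begin{equation}\label{resint}
\|R(\mu)f\|_{k,s}\le C|\mu|^{\frac{s-\gamma}2-1}\|f\|_{k,\gamma},\qquad
\gamma\le s\le2+\gamma,\quad \mu\in\Lambda_{\delta,\rho}.
\end{equation}

\subsection{The Holomorphic Semi-group}
Let $\Gamma$ be the boundary of $\Lambda_{\delta,\rho}$, oriented upwards. For
$|\arg t|<\frac\pi2-\delta$, set
\begin{equation}\label{contour}
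e^{tL}=\frac1{2\pi i}\int_\Gamma e^{t\mu}R(\mu)\,d\mu .
\end{equation}
Since $\delta$ is arbitrary, this defines a holomorphic family of bounded maps
$X^{k,\gamma}(P)\to X^{k,2+\gamma}(P)$ for $\Re t>0$. The families for different
$(k,\gamma)$ agree on common data. Cauchy's theorem and the resolvent identity
give $\pa_te^{tL}=Le^{tL}$ and $e^{(t+t')L}=e^{tL}e^{t'L}$. These standard
identities do not require a dense domain; see~\cite[Proposition 2.1.1]{Lun}.

\begin{proposition}\label{p.semi}
For $f\in X^{k,\gamma}(P)$, $t>0$ and $\gamma\le s<3$,
\begin{align}
\|e^{tL}f\|_{k,s}&\le C\min\{t,1\}^{\frac{\gamma-s}2}\|f\|_{k,\gamma},\label{s1}\\
\|e^{tL}f-f\|_{k,0}&\le Ct^{\gamma/2}\|f\|_{k,\gamma}.\label{s2}
\end{align}
\end{proposition}
\begin{proof}
First let $t\le1$ and $s\le2+\gamma$. Deform $\Gamma$ to $t^{-1}\Gamma$.
Then~\eqref{s1} follows from~\eqref{resint}. Also
\[
e^{tL}f-f=\frac1{2\pi i}\int_{t^{-1}\Gamma}e^{t\mu}LR(\mu)f\,\frac{d\mu}\mu ,
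\]
and $\|LR(\mu)f\|_{k,0}\le C\|R(\mu)f\|_{k,2}\le
C|\mu|^{-\gamma/2}\|f\|_{k,\gamma}$. This gives~\eqref{s2}.

Corollary~\ref{c.max}(b) now shows that $\|e^{tL}f\|_\infty\le\|f\|_\infty$ for
all $t>0$. Because $X^{k,2+\gamma}\subset X^{k,\gamma}$ is compact, for each
$\eta>0$ we have $\|u\|_{k,\gamma}\le\eta\|u\|_{k,2+\gamma}+C_\eta\|u\|_\infty$.
Taking $\eta$ small and using~\eqref{s1} at $t=1$, we get
\[
\|e^{(j+1)L}f\|_{k,\gamma}\le\tfrac12\|e^{jL}f\|_{k,\gamma}+C\|f\|_\infty,
\qquad j=0,1,2,\dots
\]
So $e^{tL}$ is bounded on $X^{k,\gamma}$, uniformly in $t>0$. This
gives~\eqref{s2} for $t>1$. Writing $e^{tL}=e^Le^{(t-1)L}$ gives~\eqref{s1} for
$t>1$ and $s\le2+\gamma$.

Finally let $s=2+\beta$ with $\gamma<\beta<1$. What we have proved, applied with
$\beta$ in place of $\gamma$, gives
\[
\|e^{tL}f\|_{k,2+\beta}\le C\min\{t,1\}^{-1}\|e^{tL/2}f\|_{k,\beta}.
\]
Now apply~\eqref{s1} with $s=\beta$ to the right side.
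\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cauchy}]
Let $v(t)=e^{tL}f$ and $v(0)=f$. By~\eqref{incl}, $e^{tL}$ maps $X^{j,\gamma}$
into $X^{j+1,\gamma}$ for every $j$. The semi-group law then shows that $v$ is
holomorphic in $\Re t>0$ with values in every $\cC^j(P)$. The bound~\eqref{s1}
with $s=\gamma$, together with~\eqref{s2} applied to $v(t')$ for $t'\ge0$, gives
$\tn{v}_{k,0}\le C\|f\|_{k,\gamma}$ on $I=[0,\infty)$. Since $\pa_t^jv=L^jv$,
it follows from~\eqref{parmap} that
$\tn{\pa_t^jv}_{k-2j,0}\le C\|f\|_{k,\gamma}$ for $2j\le k$.
By~\eqref{parnorm}, $v\in\cC^{k,\gamma}_{\WF}(P\times[0,\infty))$.
\end{proof}

\section{Existence of Solutions}\label{s.exist}
\begin{proof}[Proof of Theorem~\ref{t.main}]
Normalize the data so that the bracket in~\eqref{mainest} is at most $1$. Put
$h=g+Lf$, so that $\sup_t\|h(t)\|_{k,\gamma}\le C$. We show that the solution is
\begin{equation}\label{duhamel}
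w=f+u,\qquad u(t)=\int_0^te^{\sigma L}h(t-\sigma)\,d\sigma .
\end{equation}

\emph{Step 1: the equation.} The function $h$ is bounded in $X^{k,\gamma}$ and
continuous into $X^{k,0}$, hence continuous into $X^{k,\gamma/2}$. So for
$\sigma>0$ the integrand is continuous in $(\sigma,t)$ with values in $X^{k,2}$.
By~\eqref{s1}, its norm there is at most $C\min\{\sigma,1\}^{\gamma/2-1}$. Thus
$u$ is continuous into $X^{k,2}$, with $u(0)=0$ and $\|u(t)\|_{k,2}\le C(1+T)$.
By Fubini's theorem and~\eqref{s2},
\[
\int_0^tLu(t')\,dt'=\int_0^t\!\!\int_\tau^tLe^{(t'-\tau)L}h(\tau)\,dt'\,d\tau
=u(t)-\int_0^th(\tau)\,d\tau .
\]
Hence $\pa_tu=Lu+h$ in $X^{k,0}$, and $w$ solves~\eqref{ivp}.

\emph{Step 2: regularity in space.} Fix $\beta\in(\gamma,1)$. Let $\varphi$
belong to the partition of unity that defines the norms, and let $|\alpha|\le k$.
Write $H_\sigma$ for the Hessian of the lift of
$\pa^\alpha\big(\varphi\,e^{\sigma L}h(t-\sigma)\big)$. For $\sigma\le1$,
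the bound~\eqref{s1} with $s=2$ and $s=2+\beta$ gives
\[
|H_\sigma(z)-H_\sigma(z')|\le C\min\big\{\sigma^{\frac\gamma2-1},\
|z-z'|^\beta\sigma^{\frac{\gamma-\beta}2-1}\big\}.
\]
For $\sigma\ge1$, the same bound with $s=2+\gamma$ gives $[H_\sigma]_\gamma\le C$.
Integrating in $\sigma$ and using~\eqref{split}, we obtain
\begin{equation}\label{space}
\|u(t)\|_{k,2+\gamma}\le C(1+T).
\end{equation}

\emph{Step 3: regularity in time.} By~\eqref{space} and the equation,
$\|\pa_tu(t)\|_{k,\gamma}\le C(1+T)$. Therefore
$\|u(t)-u(t')\|_{k,\gamma}\le C(1+T)|t-t'|$. We interpolate between this
and~\eqref{space}, taking $\theta=1-\gamma/2$ in~\eqref{interp}, and find
\[
\|u(t)-u(t')\|_{k,2}\le C(1+T)|t-t'|^{\gamma/2}.
\]
Thus $\tn{w}_{k,2}\le C(1+T)$. The equation $\pa_tw=Lw+g$ and~\eqref{parmap}
then give $\tn{\pa_tw}_{k,0}\le C(1+T)$.

If $k\ge2$, then~\eqref{parmap} also gives $\tn{\pa_tw}_{k-2,2}\le C(1+T)$. In
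particular $w$ is continuously differentiable in $t$ with values in $X^{k-2,2}$,
so the equation can be differentiated in $t$. We repeat the last two estimates
with $(\pa_tw,\pa_tg,k-2)$ in place of $(w,g,k)$, and so on. After finitely many
steps, every term in the second line of~\eqref{parnorm} is bounded by $C(1+T)$.
This is~\eqref{mainest}. Uniqueness is Corollary~\ref{c.max}(b).
\end{proof}

\section{The Nullspaces of $L$ and $\overline L^*$}\label{s.null}
In this section $L$ is tangent or transverse to each face. The terminal strata
are then the minimal ones among the strata to which $L$ is tangent. They are
pairwise disjoint. Indeed, in a chart centered at $p$, a terminal stratum
through $p$ must be given by the vanishing of exactly those $x_i$ for which
$b_i(p)=0$.

\begin{lemma}\label{l.hopf}
If $u\in\cD^2_{\WF}(P)$ is real and $Lu\ge0$, then $u$ is identically equal to
$\max_Pu$ on some terminal stratum.
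\end{lemma}
\begin{proof}
Let $Z$ be the set where $u$ attains its maximum, and choose $p\in Z$ of least
codimension. In a chart centered at $p$ we then have $Z\subset\{x=0\}$.

Suppose that $b_i(p)>0$ for some $i$. For small $\eta>0$, the function
$h=x_i-\eta|y|^2$ satisfies $Lh>0$ on a small ball
$B=\{(x,y)\in S:|x|^2+|y|^2\le r^2\}$. On the sphere $|x|^2+|y|^2=r^2$, the
compact set $\{h\ge0\}$ misses $Z$. So for small $\epsilon>0$ we have
$u+\epsilon h<u(p)$ on the whole sphere. Then $u+\epsilon h$ has a local maximum
in $B$, at which $L(u+\epsilon h)>0$. This contradicts Lemma~\ref{l.max}.

Thus every $b_i(p)$ is zero, and $L$ is tangent to the stratum $\Sigma$ that has
$p$ in its interior. The classical strong maximum principle for $L_\Sigma$, in
the interior of $\Sigma$, gives $\Sigma\subset Z$. Finally, $\Sigma$ contains a
terminal stratum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.null}]
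Let $u\in\cD^2_{\WF}(P)$ be real, with $Lu=0$. The lemma, applied on a terminal
stratum $\Sigma$, shows that $u$ is constant on $\Sigma$. Applied to $\pm u$ on
$P$, it shows that $u=0$ if all these constants vanish.

The compact resolvent $R(\mu)$ is meromorphic on $X^{0,\gamma}(P)$. By
Corollary~\ref{c.max}(a), its pole at $0$ is at most simple. Let
$\Pi=\lim_{\mu\to0^+}\mu R(\mu)$. Then $L\Pi=0$, $\Pi L=0$ and $\Pi1=1$, and
$\Pi f$ is smooth by Theorem~\ref{t.res}. Corollary~\ref{c.max}(a), on $P$ and
on each terminal $\Sigma$, gives
\[
\|\Pi f\|_\infty\le\|f\|_\infty,\qquad \sup_\Sigma|\Pi f|\le\sup_\Sigma|f|.
\]
Hence $\Pi$ preserves non-negativity, and the constant value of $\Pi f$ on
$\Sigma$ equals $\int f\,d\nu_\Sigma$ for a probability measure $\nu_\Sigma$ on
$\Sigma$.

Choose a smooth $f_\Sigma\ge0$ equal to $1$ on $\Sigma$ and to $0$ on the other
terminal strata. The function $w_\Sigma=\Pi f_\Sigma$ has the same values on the
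terminal strata. By the first paragraph, these functions form a basis for the
nullspace of $L$.

The measures $\nu_\Sigma$ are linearly independent, and they lie in
$\ker\overline L^*$ because $\Pi L=0$. Any measure in $\ker\overline L^*$ is
determined by its action on the dense subspace $X^{0,\gamma}$ of $\cC^0(P)$, and
it annihilates $LX^{0,2+\gamma}$. As $L$ has index zero, this range has
codimension $\dim\ker L$ in $X^{0,\gamma}$. So the $\nu_\Sigma$ span
$\ker\overline L^*$.
\end{proof}

\appendix
\section{Proofs for the One-dimensional Model}
\begin{proof}[Proof of Lemma~\ref{l.ident}]
Write $\Delta G^a_t=G_t^{a+1}-G_t^a$. Differentiation in $t$, and integration by
parts in $r$, give for every $a\ge0$
\begin{equation}\label{gam}
t\pa_tG^a_t=a\,\Delta G^a_t,\qquad t\int f'\,dG^{a+1}_t=\int f\,d(\Delta G^a_t).
\end{equation}
With $p_{-1}=0$, the weights in~\eqref{kernel} satisfy
\[
t\pa_xp_j=p_{j-1}-p_j,\qquad t\pa_tp_j=-x\pa_xp_j,\qquad jp_j=(x/t)\,p_{j-1}.
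\]
The first relation gives $t^q\pa_x^qK^b_t=\sum_jp_j\Delta^qG_t^{b+j}$. With $q=1$
and~\eqref{gam}, this is the commutation formula. The other two relations give
\[
t\pa_tK^b_t=\sum_jp_j\Big(b+j-\frac xt\Big)\Delta G_t^{b+j}
=\sum_jp_j\Big(b\Delta+\frac xt\Delta^2\Big)G_t^{b+j}
=t(b\pa_x+x\pa_x^2)K^b_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.kernel}]
\emph{Step 1: real parameters.} For $t>0$ and $x\ge0$, the kernel
$K^b_t(x,\cdot)$ is a probability measure. The measure $G_t^a$ has mean $at$ and
variance $at^2$, and the Poisson distribution $(p_j)$ has mean and variance
$x/t$. Hence
\[
\int(r-x)^2K^b_t(x,dr)=2xt+b(b+1)t^2.
\]
We also have
\[
|\sqrt r-\sqrt x|\le\sqrt t+\big|\sqrt{r+t}-\sqrt{x+t}\big|
\le\sqrt t+\frac{|r-x|}{\sqrt{x+t}}.
\]
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{moment}
\int|\sqrt r-\sqrt x|\,K^b_t(x,dr)\le C\sqrt t .
\end{equation}

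\emph{Step 2: a bound for the density.} Summing~\eqref{kernel}, we see that on
$r>0$ the kernel $K^b_t(x,\cdot)$ has the density
\begin{equation}\label{density}
t^{-b}r^{b-1}e^{-(x+r)/t}\psi_b(xr/t^2),\qquad
\psi_b(z)=\sum_{j=0}^\infty\frac{z^j}{j!\,\Gamma(j+b)},
\end{equation}
where $1/\Gamma(0)=0$. If $b=0$ there is also the atom $e^{-x/t}\delta_0$.
Comparing Taylor coefficients gives the recurrence
$\psi_b(z)=b\psi_{b+1}(z)+z\psi_{b+2}(z)$ and, for $a\ge1$, Poisson's formula
\[
\psi_a(w^2)=\frac1{\sqrt\pi\,\Gamma(a-\frac12)}
\int_{-1}^1\cosh(2w\tau)\,(1-\tau^2)^{a-\frac32}\,d\tau .
\]
Let $q>0$ and $|\Re w|\le q$. Poisson's formula gives
$|\psi_a(w^2)|\le\psi_a(q^2)$ for $a\ge1$. By the recurrence, for every $b\ge0$,
\begin{equation}\label{psi}
|\psi_b(w^2)|\le b\psi_{b+1}(q^2)+|w|^2\psi_{b+2}(q^2)
\le\big(1+|w|^2/q^2\big)\psi_b(q^2).
\end{equation}

\emph{Step 3: domination by a real kernel.} The claim is invariant under the
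scaling $(t,r,\zeta)\mapsto(\lambda^2t,\lambda^2r,\lambda\zeta)$, so we assume
that $|t|=1$. Write $1/t=c+is$ and $\zeta=\xi+i\eta$. Then $c^2+s^2=1$,
$c\ge\cos\phi$ and $|\eta|\le1$. Note that $\Re(\zeta/t)=c\xi-s\eta$, and put
\[
\kappa=\sqrt{1+(c\xi-s\eta)^2}.
\]
Then $\big|\kappa-c|\xi|\big|\le2$, and so $|\zeta|\le4\kappa/c$. Moreover
\[
\Re(\zeta^2/t)=c(\xi^2-\eta^2)-2s\xi\eta
=\frac{(c\xi-s\eta)^2-\eta^2}{c}\ge\frac{\kappa^2-2}{c}.
\]
Thus $|e^{-\zeta^2/t}|\le Ce^{-\kappa^2/c}$. Taking $w=\zeta\sqrt r/t$ and
$q=\kappa\sqrt r$ in~\eqref{psi} gives
$|\psi_b(\zeta^2r/t^2)|\le C\psi_b(\kappa^2r)$. Inserting these two bounds
in~\eqref{density}, and the first of them in the atom, we obtain
\begin{equation}\label{dominate}
|K^b_t(\zeta^2,dr)|\le C\,K^b_{1/c}(\kappa^2/c^2,dr).
\end{equation}
Since $\big|\kappa/c-|\xi|\big|\le2/c$, the estimate~\eqref{kerest} follows
from~\eqref{dominate} and~\eqref{moment}.
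\end{proof}

\end{document}
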